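\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tu}{\tilde{u}}

\title[A reflected Galerkin scheme for the stochastic thin-film equation]{The stochastic thin-film equation with mobility exponent $n\in(2,3)$ via a reflected Galerkin scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauerbrey proved that the Stratonovich stochastic thin-film equation has non-negative weak martingale solutions for mobility exponents $n\in(2,3)$. His construction passes through four successive limits and two regularizations of the mobility. We give a short proof with one limit, in which the mobility is left unchanged and It\^o's formula is needed only in finite dimensions. The idea is to reflect a Galerkin approximation at the height $\delta$. The reflection does not increase the energy, and each unit of mass that it adds lowers the $\log$-entropy by about $1/\delta$. A single a-priori estimate therefore yields compactness and shows that the reflection disappears as $\delta\searrow0$. The argument also requires fewer moments of the initial value.
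\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The stochastic thin-film equation
\begin{equation}\label{STFE}
\partial_t u\,=\,-\partial_x(u^n\partial_x^3u)\,+\,\partial_x(u^{\frac n2}\mathcal W)
\end{equation}
was proposed in \cite{DMS,GMR} as a model for the height $u\ge0$ of a liquid film subject to capillarity and thermal fluctuations. We consider it on the torus $\TT=\RR/\ZZ$, with a Gaussian noise $\mathcal W$ that is white in time and colored in space. The equation is degenerate and has no maximum principle. The main task in an existence proof is thus to find approximations that respect its formal a-priori estimates.

Martingale solutions were first constructed for $n=2$, by Fischer and Gr\"un \cite{FG} for It\^o noise with an interface potential, and by Gess and Gnann \cite{GG} for Stratonovich noise. Dareiotis, Gess, Gnann and Gr\"un \cite{DGGG} treated Stratonovich noise for $n\in[\frac83,4)$. They use a Galerkin scheme, a cut-off of the noise and a non-degenerate mobility, and remove these one after the other. Sauerbrey \cite{S} reached $n\in(2,3)$ by observing that the dissipation of the $\log$-entropy controls the energy produced by the noise. To make this rigorous, he adapts the three limits of \cite{DGGG} to a mobility that degenerates faster at $0$, and then takes a fourth limit. Initial values without full support are treated in \cite{DGGS}, building on these constructions.

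Strictly positive solutions are available when an interface potential is added. Agresti and Sauerbrey \cite{AS} obtain them from stochastic maximal regularity and $\alpha$-entropy estimates. Gr\"un and Klein \cite{GK} construct them for $n\in(2,3)$ and then remove the potential, for an equation in which the Stratonovich correction is enlarged. For the different problem of noise that is also white in space, we refer to \cite{GOS}.

In this article we show that the theorem of \cite{S} follows directly from one family of finite-dimensional equations.

\subsection{Relevant a-priori estimates}
For a non-negative function $v$ on $\TT$, we denote its mass, energy and $\log$-entropy by
\[
m(v)=\int v,\qquad E(v)=\frac12\int v_x^2,\qquad H(v)=\int (v-1-\log v)\,\in[0,\infty].
\]
Along smooth positive solutions of \eqref{STFE} with $\mathcal W=0$, the mass is constant, while $E$ and $H$ decrease at the rates
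\[
D(v)=\int_{\{v>0\}} v^nv_{xxx}^2\qquad\text{and}\qquad
A(v)=\int v^{n-2}v_{xx}^2+\frac{(n-2)(3-n)}{3}\int v^{n-4}v_x^4 .
\]
The second fact is one of the $\alpha$-entropy estimates of \cite{BBD}. It amounts to two integrations by parts:
\begin{equation}\label{ibp}
\int v^{n-2}v_xv_{xxx}\,=\,-\int v^{n-2}v_{xx}^2-\frac{n-2}{3}\int v^{n-3}\,\partial_x(v_x^3)\,=\,-A(v).
\end{equation}
For $n\in(2,3)$, both integrals in $A$ have a positive coefficient.

\subsection{Result}
Let $e_0=1$, and let $e_k(x)$ equal $\sqrt2\cos(2\pi kx)$ for $k\ge1$ and $\sqrt2\sin(2\pi kx)$ for $k\le-1$. We put $\sigma_k=\lambda_ke_k$ and assume throughout that
\begin{equation}\label{noise}
\sum_{k\in\ZZ}\lambda_k^2k^4<\infty,\qquad\text{so that}\qquad \sum_{k\in\ZZ}\|\sigma_k\|_{C^2}^2<\infty .
\end{equation}
With $F(r)=r^{n/2}$ we define
\begin{equation}\label{wS}
w_k(v)=\sigma_kF(v),\qquad
S_k(v)=\sigma_kF'(v)\,\partial_xw_k(v)=\tfrac n2\sigma_k\sigma_k'\,v^{n-1}+\tfrac{n^2}{4}\sigma_k^2\,v^{n-2}v_x .
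\end{equation}
In It\^o form, the Stratonovich equation \eqref{STFE} reads
\begin{equation}\label{Ito}
du\,=\,\partial_x\Bigl(-u^nu_{xxx}+\frac12\sum_{k\in\ZZ}S_k(u)\Bigr)dt\,+\,\sum_{k\in\ZZ}\partial_xw_k(u)\,d\beta^{(k)} .
\end{equation}
The notion of solution is that of \cite{DGGG,S}.

\begin{defi}\label{defi}
A weak martingale solution to \eqref{Ito} with initial value $u_0$ is a non-negative, adapted, weakly continuous $H^1(\TT)$-valued process $\tu$ with the properties below. It is defined on a filtered probability space $(\tilde\Omega,\tilde{\mathfrak A},\tilde{\mathfrak F},\tilde\PP)$ that satisfies the usual conditions and carries independent $\tilde{\mathfrak F}$-Brownian motions $(\tilde\beta^{(k)})_{k\in\ZZ}$.
\begin{enumerate}[label=(\roman*)]
\item The laws of $\tu(0)$ and $u_0$ agree.
\item $\tilde\EE[\sup_{t\le T}\|\tu(t)\|_{H^1}^2]<\infty$.
\item For almost every $(\tilde\omega,t)$, the function $\tu(t)$ has a third weak derivative on $\{\tu(t)>0\}$, and $\tilde\EE[\int_0^TD(\tu)\,dt]<\infty$.
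\item For each $\varphi\in C^\infty(\TT)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{weak}
\begin{split}
(\tu(t)-\tu(0),\varphi)\,=\,&\int_0^t\int_{\{\tu(s)>0\}}\tu^n\tu_{xxx}\varphi_x\,dx\,ds-\frac12\sum_{k\in\ZZ}\int_0^t(S_k(\tu),\varphi_x)\,ds\\
&-\sum_{k\in\ZZ}\int_0^t(w_k(\tu),\varphi_x)\,d\tilde\beta^{(k)} .
\end{split}
\end{equation}
\end{enumerate}
\end{defi}

\begin{thm}\label{main}
Let $T\in(0,\infty)$, $n\in(2,3)$ and $p\ge2$, and assume \eqref{noise}. Let $u_0$ be a non-negative $H^1(\TT)$-valued random variable with
\[
\KK\,:=\,1+\EE\bigl[\|\partial_xu_0\|_{L^2}^p+H(u_0)^{\frac p2}+m(u_0)^{\frac{np}{2}}\bigr]\,<\,\infty .
\]
Then \eqref{Ito} has a weak martingale solution $\tu$ with initial value $u_0$ that is positive $\tilde\PP\otimes dt\otimes dx$-almost everywhere. It satisfies
\begin{equation}\label{est}
\tilde\EE\biggl[\sup_{t\le T}\|\tu_x(t)\|_{L^2}^p+\sup_{t\le T}H(\tu(t))^{\frac p2}+\Bigl(\int_0^TD(\tu)\,dt\Bigr)^{\frac p2}\biggr]\,\le\,C_{n,\sigma,p,T}\,\KK
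\end{equation}
and
\begin{equation}\label{hoelder}
\tu\in L^q\bigl(\tilde\Omega;C^{\frac\gamma4,\gamma}([0,T]\times\TT)\bigr)\qquad\text{for all }\gamma\in\bigl(0,\tfrac12\bigr),\ q\in\bigl[1,\tfrac{8p}{n+8}\bigr).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{S}. That theorem assumes $p>n+2$, has the mass exponent $\frac{p(n+2)}{8-2n}$ in place of $\frac{np}2$, and gives \eqref{hoelder} for $q<\frac{2p}{n+2}$. For $n\in(2,3)$ we have $\frac{np}{2}<\frac{p(n+2)}{8-2n}$ and $\frac{2p}{n+2}<\frac{8p}{n+8}$. The supplementary entropy estimate \cite[Proposition 1.3]{S} comes out of the same construction.

\begin{prop}\label{entropy}
For every $q\ge1$, the solution constructed for Theorem \ref{main} satisfies
\[
\tilde\EE\Bigl[\sup_{t\le T}\|\tu(t)^{2-n}\|_{L^1}^q+\|\tu_{xx}\|_{L^2([0,T]\times\TT)}^{2q}\Bigr]\,\le\,C_{n,\sigma,q,T}\Bigl(1+\EE\bigl[\|u_0^{2-n}\|_{L^1}^q+m(u_0)^q\bigr]\Bigr).
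\]
\end{prop}

\subsection{Strategy of the proof}
A Galerkin approximation of \eqref{Ito} respects the energy estimate, but nothing keeps it positive, so its $\log$-entropy need not be defined. We force it to stay in the convex set $\{v\ge\delta\}$ by normal reflection. The reflection acts as a non-negative source at the points where $u=\delta$. These points are minima of $u$, so the variational derivatives of $E$ and $H$ there are
\[
-u_{xx}\le0\qquad\text{and}\qquad 1-\frac1u=1-\frac1\delta .
\]
Hence the reflection has a good sign in both estimates, and the $\log$-entropy estimate bounds the added mass by a multiple of $\delta$. The Galerkin projection does cause an error in the $\log$-entropy estimate. However, on a bounded subset of $H^1$ on which $v\ge\delta$, the equation is non-degenerate with smooth coefficients. The error is therefore absorbed by the energy dissipation once the dimension is large compared to $1/\delta$.

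Several ingredients are due to others. The pairing of $E$ with $H$ is the idea of \cite{S}. The cancellation by the Stratonovich correction in entropy estimates appears in \cite{DGGG,DGGS}, and \cite{AS} bounds the energy production by entropy dissipation without needing such a cancellation. Stopping a discrete scheme at a threshold that depends on the discretization goes back to \cite{FG}. We identify the limiting flux as in \cite{BF}. Barrett, Blowey and Garcke \cite{BBG} imposed non-negativity as a constraint in a finite element scheme for the deterministic equation. Our contribution is to reflect at a positive height and to let the $\log$-entropy remove the reflection.

No result on thin-film equations is assumed. Besides textbook stochastic analysis, we use two classical facts, stated below as Theorems \ref{tanaka} and \ref{kp}.

\subsection{Notation}
We write $Q=[0,T]\times\TT$. Integrals without a domain are over $\TT$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\TT)$. The space $H^{-1}$ is the dual of $H^1=H^1(\TT)$. Functions in $C^{\gamma/4,\gamma}(Q)$ are H\"older continuous with exponent $\gamma/4$ in time and $\gamma$ in space. Constants $C$ and those implicit in $\lesssim$ may depend on $n,\sigma,T$ and on the exponents $p,q,\gamma$ occurring in the statement at hand. They never depend on $\delta$ or on the Galerkin parameter $N$.

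\section{Organization of the manuscript}
Section \ref{S3} contains the deterministic inequalities for the Galerkin coefficients. In Section \ref{S4} we define the reflected scheme, estimate it and pass to the limit, which proves Theorem \ref{main} and Proposition \ref{entropy}. The projection errors are bounded in Appendix \ref{App}.

\section{Approximate coefficients and functionals}\label{S3}
Let $V_N=\operatorname{span}\{e_k:|k|\le N\}$, equipped with the inner product of $L^2(\TT)$. The orthogonal projection $P$ onto $V_N$ commutes with $\partial_x$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{proj}
\|f-Pf\|\le N^{-1}\|f_x\|,\qquad \|f-Pf\|_\infty\le N^{-\frac12}\|f_x\| .
\end{equation}
From now on $\sum_k$ runs over $|k|\le N$, and we often abbreviate $w_k=w_k(v)$. For positive $v\in V_N$ we define the flux
\[
J(v)=-v^nv_{xxx}+\frac12\sum_kS_k(v).
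\]
If $\Psi$ is a smooth function on $\{v\in V_N:v>0\}$, with gradient $\nabla\Psi(v)\in V_N$, we set
\[
\LL\Psi(v)=(\nabla\Psi(v),\partial_xJ(v))+\frac12\sum_k\nabla^2\Psi(v)[P\partial_xw_k,P\partial_xw_k],\qquad
\Gamma\Psi(v)=\sum_k(\nabla\Psi(v),\partial_xw_k)^2 .
\]
These are the drift and the rate of quadratic variation in It\^o's formula for the projected equation.

\begin{lemma}[Energy]\label{L_energy}
There is a constant $\Lambda\ge2$, depending only on $n$ and $\sigma$, such that for all $N$ and all positive $v\in V_N$,
\[
\LL E(v)\le-D(v)+\Lambda\bigl(A(v)+m(v)^n\bigr),\qquad \Gamma E(v)\lesssim D(v).
\]
\end{lemma}

\begin{proof}
We have $\nabla E(v)=-v_{xx}$. Thus $\Gamma E(v)=\sum_k(v^{n/2}v_{xxx},\sigma_k)^2\lesssim D(v)$ and
\[
\LL E(v)=(v_{xxx},J(v))+\frac12\sum_k\|P\partial_x^2w_k\|^2\le-D(v)+\frac12\sum_k\Bigl(\|\partial_x^2w_k\|^2-(v_{xx},\partial_xS_k(v))\Bigr).
\]
Put $z=1+v_x^2/v^2+|v_{xx}|/v$. The product rule in \eqref{wS} gives
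\[
|\partial_x^2w_k|\lesssim\|\sigma_k\|_{C^2}\,v^{\frac n2}z,\qquad |\partial_xS_k(v)|\lesssim\|\sigma_k\|_{C^2}^2\,v^{n-1}z,\qquad |v_{xx}|\le vz .
\]
By \eqref{noise}, the last sum is therefore at most a constant times $\int v^nz^2\lesssim\int v^n+A(v)$. Finally, $v$ takes the value $m(v)$ somewhere. Hence $\|v\|_\infty^{n/4}\le m(v)^{n/4}+\|\partial_x(v^{n/4})\|_{L^4}$, and so $\int v^n\lesssim m(v)^n+A(v)$.
\end{proof}

For $\delta\in(0,\frac14]$ let
\[
B_\delta=\{v\in H^1:\ v\ge\delta,\ E(v)+H(v)\le1/\delta\}.
\]
This set is closed in $H^1$. It is also bounded, because $m(v)\le2H(v)+2$. The next lemma, proved in Appendix \ref{App}, says that on $B_\delta$ the projection may be ignored in entropy computations.

\begin{lemma}[Projection Errors]\label{L_proj}
Let $G\in C^\infty((0,\infty))$, $\Psi(v)=\int G(v)$, $\delta\in(0,\frac14]$ and $\epsilon>0$. If $N$ is large enough, then every $v\in V_N\cap B_\delta$ satisfies $\|\nabla\Psi(v)-G'(v)\|_\infty\le\epsilon$ and
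\begin{align}
\LL\Psi(v)&\le\int G''(v)v^nv_xv_{xxx}+\frac12\sum_k\int G''(v)\,\sigma_k'F(v)\,\partial_xw_k+\epsilon(1+D(v)),\label{LPsi}\\
\Gamma\Psi(v)&\le2\sum_k(G'(v),\partial_xw_k)^2+\epsilon.\label{GPsi}
\end{align}
\end{lemma}

For each $\delta$ we now fix $N=N(\delta)\ge1/\delta$ so large that Lemma \ref{L_proj} holds with $\epsilon=\delta/\Lambda$ for both
\[
G_1(r)=r-1-\log r\qquad\text{and}\qquad G_2(r)=\frac{r^{2-n}}{(n-1)(n-2)} .
\]
The function $G_2$ is needed only for Proposition \ref{entropy}. Our Lyapunov functional is
\[
\Phi=E+\Lambda H .
\]

\begin{lemma}[Combined Energy and $\log$-Entropy]\label{L_lyap}
Every $v\in V_N\cap B_\delta$ satisfies
\begin{gather}
\LL\Phi(v)\le-\tfrac12D(v)+C(1+m(v)^n),\qquad \Gamma\Phi(v)\lesssim D(v)+1+m(v)^n,\label{lyap}\\
\nabla\Phi(v)\le-1/\delta\quad\text{on }\{x\in\TT:v(x)=\delta\}.\label{contact}
\end{gather}
\end{lemma}

\begin{proof}
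We apply Lemma \ref{L_proj} to $G_1$, for which $G_1''(r)=r^{-2}$. The first integral in \eqref{LPsi} equals $-A(v)$ by \eqref{ibp}. Integration by parts gives
\begin{align*}
\int G_1''(v)\,\sigma_k'F(v)\,\partial_xw_k&=\int\Bigl((\sigma_k')^2-\frac{n}{2(n-2)}(\sigma_k\sigma_k')'\Bigr)v^{n-2},\\
(G_1'(v),\partial_xw_k)&=-\int\sigma_kv^{\frac n2-2}v_x=\frac{2}{n-2}\int\sigma_k'v^{\frac n2-1}.
\end{align*}
Since $v^{n-2}\le1+v$, we obtain
\[
\LL H(v)\le-A(v)+C(1+m(v))+\frac{\delta}{\Lambda}D(v),\qquad\Gamma H(v)\lesssim1+m(v).
\]
Together with Lemma \ref{L_energy} this proves \eqref{lyap}. At a point where $v=\delta$, the function $v$ is minimal. There we have $\nabla E(v)=-v_{xx}\le0$ and $\nabla H(v)\le G_1'(\delta)+1=2-1/\delta\le-1/(2\delta)$. As $\Lambda\ge2$, this proves \eqref{contact}.
\end{proof}

\section{Construction of solutions}\label{S4}
Throughout this section the assumptions of Theorem \ref{main} are in force. We work on a filtered probability space satisfying the usual conditions, on which $u_0$ is $\mathfrak F_0$-measurable and $\beta=(\beta^{(k)})_{k\in\ZZ}$ are independent $\mathfrak F$-Brownian motions.

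\subsection{Reflected Galerkin approximation}
We use Tanaka's theorem on reflected stochastic differential equations \cite[Theorem 4.1]{T}; see \cite[Chapter 4]{PR} for random initial values.

\begin{thm}\label{tanaka}
Let $\CC$ be a closed convex set with non-empty interior in a finite-dimensional Euclidean space $V$. Let $b,g_k\colon V\to V$ be finitely many bounded Lipschitz maps, and let $\xi$ be $\mathfrak F_0$-measurable with values in $\CC$. Then there are a continuous adapted $\CC$-valued process $u$ and a continuous adapted process $K=\int_0^\cdot\nu\,d|K|$ of finite variation such that
\[
du=b(u)\,dt+\sum_kg_k(u)\,d\beta^{(k)}+dK,\qquad u(0)=\xi,
\]
and, almost surely for $d|K|$-almost every $t$,
\begin{equation}\label{normal}
(v-u(t),\nu(t))\ge0\qquad\text{for all }v\in\CC .
\end{equation}
\end{thm}

We take $V=V_N$ and $\CC=\{v\in V_N:v\ge\delta\}$. The initial value $u_{0,\delta}\in\CC$ is the convolution of $\max\{u_0,\delta\}$ with the Fej\'er kernel of degree $N$. This kernel is a probability density, $E$ and $H$ are convex, and $G_1$ decreases on $(0,1)$. Hence
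\begin{equation}\label{initial}
\Phi(u_{0,\delta})\le\Phi(u_0),\qquad m(u_{0,\delta})\le m(u_0)+1,\qquad u_{0,\delta}\to u_0\ \text{ in }C(\TT)\text{ as }\delta\searrow0 .
\end{equation}
The maps $P\partial_xJ$ and $P\partial_xw_k$ are smooth near the compact set $V_N\cap B_\delta$. We choose bounded Lipschitz maps $b$ and $g_k$ that agree with them on this set, and let $(u,K)$ be given by Theorem \ref{tanaka} with $\xi=u_{0,\delta}$.

We need only the following consequence of \eqref{normal}:
\begin{equation}\label{sign}
f\in V_N\ \text{ and }\ f\ge0\text{ on }\{u(t)=\delta\}\qquad\Longrightarrow\qquad(f,\nu(t))\ge0 .
\end{equation}
To see this, let $\eta>0$. Then $f+\eta$ is positive on an open set containing $\{u(t)=\delta\}$, and outside this set $u(t)-\delta$ is bounded away from $0$. So $u(t)+s(f+\eta)\in\CC$ for small $s>0$, and \eqref{normal} gives $(f+\eta,\nu(t))\ge0$. Now let $\eta\searrow0$.

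The choice $f=1$ in \eqref{sign} shows that the added mass $\mu(t)=(K(t),1)$ is non-decreasing. The choices $f=\|P\varphi\|_\infty\pm P\varphi$ give $|(K(t),\varphi)|\le\|P\varphi\|_\infty\,\mu(t)$. By \eqref{proj}, therefore,
\begin{equation}\label{Kbound}
\|K(t)\|_{H^{-1}}\lesssim\mu(t).
\end{equation}

We collect all quantities to be estimated in the process
\[
Y(t)=1+m(u_0)^n+\Phi(u(t))+\frac12\int_0^tD(u)\,ds+\frac{\mu(t)}{\delta},
\]
and define
\[
\tau=T\wedge\inf\{t:Y(t)\ge1/\delta\},\qquad R_\delta=\sup_{t\le\tau}Y(t)^{\frac12},\qquad u_\delta(t)=u(t\wedge\tau).
\]
For $t<\tau$ we have $u(t)\in B_\delta$. On $[0,\tau]$ the process $u$ thus solves
\begin{equation}\label{scheme}
du=P\partial_xJ(u)\,dt+\sum_kP\partial_xw_k(u)\,d\beta^{(k)}+dK .
\end{equation}
Moreover $\mu(\tau)\le1$, also when $\tau=0$. Consequently, for $t\le\tau$,
\begin{equation}\label{mass}
m(u(t))=m(u_{0,\delta})+\mu(t)\le m(u_0)+2,\qquad\text{and hence}\qquad\|u(t)\|_{H^1}^2\lesssim Y(t).
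\end{equation}

\subsection{\texorpdfstring{$\delta$}{delta}-uniform estimates}

\begin{lemma}[A-Priori Estimate]\label{L_apriori}
We have $\EE[R_\delta^p]\lesssim\KK$.
\end{lemma}

\begin{proof}
By \eqref{contact} we may take $f=-\nabla\Phi(u(t))-1/\delta$ in \eqref{sign} for $t<\tau$. This gives
\[
\int_0^t(\nabla\Phi(u),dK)\le-\frac{\mu(t)}{\delta},\qquad t\le\tau .
\]
We apply It\^o's formula to $\Phi(u)$ and insert this bound together with \eqref{lyap}, \eqref{initial} and \eqref{mass}. The result is
\[
Y(t)\le\Phi(u_0)+C(1+m(u_0)^n)+M(t),\qquad t\le\tau,
\]
where $M$ is a continuous local martingale with $M(0)=0$ and $\langle M\rangle_\tau=\int_0^\tau\Gamma\Phi(u)\,ds\lesssim R_\delta^2$. By the Burkholder--Davis--Gundy inequality,
\[
\EE[R_\delta^p]\lesssim\KK+\EE\bigl[R_\delta^{p/2}\bigr]\le\KK+\EE[R_\delta^p]^{\frac12}.
\]
The left-hand side is finite because $R_\delta^2\le\max\{Y(0),1/\delta\}$. Since $\KK\ge1$, the claim follows.
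\end{proof}

The next estimate yields both tightness and the H\"older regularity of the limit.

\begin{lemma}[Increments]\label{L_incr}
Let $\gamma\in(0,\frac12)$ and $a\ge1$. Outside an event of probability at most $C\KK a^{-p}$, we have for all $s,t\in[0,T]$
\begin{equation}\label{incr}
\|u_\delta(t)\|_{H^1}\le Ca,\qquad\|u_\delta(t)-u_\delta(s)\|_\infty\le Ca^{1+\frac n8}\bigl(|t-s|^\gamma+\delta\bigr)^{\frac14}.
\end{equation}
The constant $C$ does not depend on $a$.
\end{lemma}

\begin{proof}
Consider the $L^2(\TT)$-valued martingale
\[
I(t)=\sum_k\int_0^{t\wedge\tau}\mathbf 1_{\{Y\le a^2\}}\,w_k(u)\,d\beta^{(k)} .
\]
By \eqref{mass}, the squared norms of its integrands sum to at most $Ca^n$. Fix $\ell\ge p$ with $\frac12-\frac1\ell>\gamma$. The Burkholder--Davis--Gundy inequality gives $\EE[\|I(t)-I(s)\|^\ell]\lesssim(a^n|t-s|)^{\ell/2}$. By Kolmogorov's criterion, the $\gamma$-H\"older seminorm of $I$ satisfies $\EE[[I]_\gamma^\ell]\lesssim a^{n\ell/2}$. By Markov's inequality and Lemma \ref{L_apriori}, we therefore have
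\[
R_\delta\le a\qquad\text{and}\qquad[I]_\gamma\le a^{1+\frac n2}
\]
outside an event of probability at most $C\KK a^{-p}$.

Assume that these two bounds hold. The first part of \eqref{incr} then follows from \eqref{mass}, and \eqref{scheme} reads
\[
u_\delta(t)=u_{0,\delta}+P\partial_x\Bigl(\int_0^{t\wedge\tau}J(u)\,ds+I(t)\Bigr)+K(t\wedge\tau).
\]
By \eqref{wS} and the definition of $Y$, we have $\|J(u)\|_{L^2((0,\tau)\times\TT)}\lesssim a^{\frac n2}a+a^{n-1}$. By \eqref{Kbound}, we have $\|K(t\wedge\tau)\|_{H^{-1}}\lesssim\delta a^2$. As $2<n<3$, it follows that
\[
\|u_\delta(t)-u_\delta(s)\|_{H^{-1}}\lesssim a^{1+\frac n2}\bigl(|t-s|^\gamma+\delta\bigr).
\]
We conclude with the interpolation inequality $\|f\|_\infty\lesssim\|f\|^{1/2}\|f\|_{H^1}^{1/2}\le\|f\|_{H^{-1}}^{1/4}\|f\|_{H^1}^{3/4}$.
\end{proof}

\subsection{The limit \texorpdfstring{$\delta\searrow0$}{delta to zero}}
For the stochastic integrals we use the following special case of \cite[Theorem 2.2]{KP}.

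\begin{thm}\label{kp}
For $j\in\mathbb N\cup\{\infty\}$, let $W_j$ be a real Brownian motion and $h_j$ a continuous adapted real process, both with respect to a filtration that may depend on $j$. If $(h_j,W_j)\to(h_\infty,W_\infty)$ uniformly on $[0,T]$ in probability, then $\int_0^\cdot h_j\,dW_j\to\int_0^\cdot h_\infty\,dW_\infty$ in the same sense.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Compactness.} We let $\delta\searrow0$ along a sequence. By Lemma \ref{L_incr} and the embedding $H^1\subset C^{1/2}(\TT)$, the norms $\|u_\delta\|_{C(Q)}$ are bounded in probability, and for every $\eta>0$
\[
\lim_{h\searrow0}\ \limsup_{\delta\searrow0}\ \PP\Bigl(\sup_{|t-s|+|x-y|\le h}|u_\delta(t,x)-u_\delta(s,y)|>\eta\Bigr)=0 .
\]
This is the Arzel\`a--Ascoli criterion for tightness in $C(Q)$. With Lemma \ref{L_apriori}, the triples $(u_\delta,R_\delta,\beta)$ are thus tight in the Polish space $C(Q)\times\RR\times C([0,T])^{\ZZ}$. By the theorems of Prokhorov and Skorokhod, a subsequence has copies on a complete probability space such that
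\[
(\tu_\delta,\tilde R_\delta,\tilde\beta_\delta)\to(\tu,\tilde R,\tilde\beta)\qquad\text{almost surely.}
\]
We have $\tu\ge0$, and Fatou's lemma gives $\tilde\EE[\tilde R^p]\lesssim\KK$. By \eqref{initial}, $\tu(0)$ has the law of $u_0$.

For each $t$, the increments of $\beta$ after time $t$ are independent of $(u_\delta,\beta)|_{[0,t]}$. This property depends only on the joint law and is preserved by convergence in law. Hence the $\tilde\beta^{(k)}$ are independent Brownian motions for the usual augmentation $\tilde{\mathfrak F}$ of the filtration generated by $(\tu,\tilde\beta)$. The same holds for $\tilde\beta_\delta$ and the filtration generated by $(\tu_\delta,\tilde\beta_\delta)$.

On the event $\{R_\delta^2<1/\delta\}$ we have $\tau=T$. Let $\varphi\in C^\infty(\TT)$. By \eqref{Kbound}--\eqref{mass} and the definition of $Y$, we have almost surely on $\{\tilde R_\delta^2<1/\delta\}$
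\begin{equation}\label{pathwise}
\sup_{t\le T}\|\tu_\delta(t)\|_{H^1}^2+\sup_{t\le T}H(\tu_\delta(t))+\int_0^TD(\tu_\delta)\,dt\lesssim\tilde R_\delta^2
\end{equation}
and, for all $t\le T$,
\begin{equation}\label{approxweak}
\begin{split}
\Bigl|(\tu_\delta(t)-\tu_\delta(0),\varphi)&+\int_0^t(J(\tu_\delta),P\varphi_x)\,ds\\
&+\sum_k\int_0^t(w_k(\tu_\delta),P\varphi_x)\,d\tilde\beta^{(k)}_\delta\Bigr|\,\lesssim\,\delta\tilde R_\delta^2\|\varphi\|_{H^1}.
\end{split}
\end{equation}
The second inequality transfers to the copies because its stochastic integrals are limits in probability of Riemann sums. Since $\tilde R_\delta\to\tilde R<\infty$, almost surely both inequalities hold for all small $\delta$, and the right-hand side of \eqref{approxweak} tends to $0$.

\textbf{The estimate and the flux.} We fix an outcome for which the convergence holds and \eqref{pathwise} is valid for all small $\delta$. By weak lower semicontinuity and Fatou's lemma,
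\[
\sup_{t\le T}\|\tu(t)\|_{H^1}^2+\sup_{t\le T}H(\tu(t))\lesssim\tilde R^2 .
\]
In particular $\tu(t)>0$ almost everywhere, for each $t$. As $\tu\in C(Q)$, it also follows that $\tu$ is weakly continuous in $H^1$.

Let $\eta>0$ and consider the relatively open set $U_\eta=\{\tu>\eta\}\subset Q$. For small $\delta$ we have $\tu_\delta\ge\eta/2$ on $U_\eta$, so $\partial_x^3\tu_\delta$ is bounded in $L^2(U_\eta)$ by \eqref{pathwise}. It therefore converges weakly in $L^2(U_\eta)$ to the distributional derivative $\tu_{xxx}$. Since $\tu_\delta\to\tu$ uniformly,
\[
\tu_\delta^{\,\theta}\,\partial_x^3\tu_\delta\rightharpoonup\tu^\theta\tu_{xxx}\quad\text{in }L^2(U_\eta),\qquad\theta\in\{\tfrac n2,n\}.
\]
Taking $\theta=\frac n2$ and letting $\eta\searrow0$ yields $\iint_{\{\tu>0\}}\tu^n\tu_{xxx}^2\lesssim\tilde R^2$. By Fubini's theorem, $\tu_{xxx}(t)$ is the third weak derivative of $\tu(t)$ on $\{\tu(t)>0\}$ for almost every $t$. As an almost everywhere limit of difference quotients, it is jointly measurable in $(\tilde\omega,t,x)$. Since $\tilde\EE[\tilde R^p]\lesssim\KK$ and $p\ge2$, we have proved \eqref{est} and parts (ii) and (iii) of Definition \ref{defi}.

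On $Q\setminus U_\eta$ we have $\tu_\delta\le2\eta$ for small $\delta$, so the $L^2$-norm of $\tu_\delta^n\partial_x^3\tu_\delta$ over this set is at most $C\eta^{n/2}\tilde R_\delta$. As $\eta$ is arbitrary, the case $\theta=n$ shows that $\tu_\delta^n\partial_x^3\tu_\delta\rightharpoonup\mathbf 1_{\{\tu>0\}}\tu^n\tu_{xxx}$ in $L^2(Q)$. Moreover, $\partial_x\tu_\delta\rightharpoonup\tu_x$ in $L^2(Q)$, and the powers of $v$ in \eqref{wS} are positive. Using \eqref{noise}, we conclude that
\begin{equation}\label{flux}
J(\tu_\delta)\rightharpoonup-\mathbf 1_{\{\tu>0\}}\tu^n\tu_{xxx}+\frac12\sum_{k\in\ZZ}S_k(\tu)\qquad\text{in }L^2(Q).
\end{equation}

\textbf{The equation.} We have $P\varphi_x\to\varphi_x$ in $L^2(\TT)$, because $N\ge1/\delta$. By \eqref{flux}, the first two terms in \eqref{approxweak} converge almost surely. For fixed $k$, the stochastic integral converges in probability by Theorem \ref{kp}. The sum of the stochastic integrals with $|k|>L$ has quadratic variation at most
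\[
T\,\|\varphi_x\|^2\,\|\tu_\delta\|_{C(Q)}^n\sum_{|k|>L}\lambda_k^2 .
\]
It thus tends to $0$ in probability as $L\to\infty$, uniformly in $\delta$, and the same is true for the limit process. Hence \eqref{approxweak} turns into \eqref{weak} for each fixed $t$. By continuity, \eqref{weak} holds for all $t$ simultaneously.

\textbf{H\"older regularity.} Let $a\ge1$. With probability at least $1-C\KK a^{-p}$, infinitely many $\tu_\delta$ satisfy \eqref{incr}, and then $\tu$ satisfies \eqref{incr} with $\delta=0$. Therefore
\[
\tilde\PP\bigl(\|\tu\|_{C^{\gamma/4,\gamma}(Q)}>Ca^{1+\frac n8}\bigr)\le C\KK a^{-p},\qquad a\ge1,
\]
and this norm has finite moments of every order $q<\frac{8p}{n+8}$. The same holds with a larger $\gamma$, so $\tu$ takes values in a separable subspace of $C^{\gamma/4,\gamma}(Q)$ and is strongly measurable. This proves \eqref{hoelder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
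We may assume that the right-hand side is finite. Let $\Psi(v)=\int G_2(v)$. Since $G_2''(r)=r^{-n}$, the first integral in \eqref{LPsi} equals $-\|v_{xx}\|^2$, and
\begin{align*}
\int G_2''(v)\,\sigma_k'F(v)\,\partial_xw_k&=\int\Bigl((\sigma_k')^2-\frac n2(\sigma_k\sigma_k')'\log v\Bigr),\\
(G_2'(v),\partial_xw_k)&=-\frac2{n-2}\int\sigma_k'v^{1-\frac n2}.
\end{align*}
Using $|\log r|^2\lesssim r^{2-n}+r$, we obtain for $v\in V_N\cap B_\delta$
\[
\LL\Psi(v)\le-\|v_{xx}\|^2+C\bigl(1+m(v)+\Psi(v)\bigr)^{\frac12}+\delta D(v),\qquad\Gamma\Psi(v)\lesssim1+\Psi(v).
\]
On $\{v=\delta\}$ we have $\nabla\Psi(v)\le G_2'(\delta)+1\le0$, so by \eqref{sign} the reflection does not increase $\Psi$. Furthermore $\delta\int_0^\tau D(u)\,ds\le2$, and $\Psi(u_{0,\delta})\le\Psi(u_0)$ because $G_2$ is convex and decreasing. By It\^o's formula, the random variable
\[
Z=1+m(u_0)+\sup_{t\le\tau}\Psi(u(t))+\int_0^\tau\|u_{xx}\|^2\,ds
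\]
therefore satisfies
\[
Z\lesssim1+m(u_0)+\Psi(u_0)+Z^{\frac12}+\sup_{t\le\tau}|M(t)|
\]
for a continuous local martingale $M$ with $M(0)=0$ and $\langle M\rangle_\tau\lesssim Z$. For fixed $\delta$, the variable $Z-m(u_0)$ is bounded, so $\EE[Z^q]<\infty$. As in Lemma \ref{L_apriori}, the Burkholder--Davis--Gundy inequality and absorption give
\[
\EE[Z^q]\lesssim1+\EE[\Psi(u_0)^q+m(u_0)^q].
\]
On $\{R_\delta^2<1/\delta\}$ we have $Z\ge\sup_{t\le T}\Psi(u_\delta(t))+\|\partial_x^2u_\delta\|_{L^2(Q)}^2$. This functional of $u_\delta$ is lower semicontinuous under uniform convergence of non-negative functions. Passing to the copies and applying Fatou's lemma finishes the proof.
\end{proof}

\appendix
\section{Technical estimates on the projection}\label{App}

\begin{proof}[Proof of Lemma \ref{L_proj}]
In this proof, $c$ denotes constants that may depend on $\delta$ and on the smooth functions involved, but not on $N$ or $v$. The functions in $B_\delta$ are bounded in $H^1$ and take values in a fixed compact subset of $(0,\infty)$. For $v\in V_N\cap B_\delta$ we also have $\|v_x\|_\infty\le\|v_{xx}\|\le\|v_{xxx}\|\le cD(v)^{1/2}$. For any $f\in C^\infty((0,\infty))$, the chain rule therefore gives
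\[
\|f(v)\|_{H^1}\le c,\qquad\|\partial_x^2f(v)\|\le c\bigl(\|v_{xx}\|+\|v_x\|_\infty\|v_x\|\bigr)\le cD(v)^{\frac12}.
\]
Consequently,
\begin{equation}\label{rough}
\|\partial_xw_k\|\le c\|\sigma_k\|_{C^2},\qquad\|\partial_x^2w_k\|\le c\|\sigma_k\|_{C^2}(1+D(v))^{\frac12},\qquad\|J(v)\|\le c(1+D(v))^{\frac12}.
\end{equation}

Since $\nabla\Psi(v)=PG'(v)$, we obtain $\|\nabla\Psi(v)-G'(v)\|_\infty\le cN^{-1/2}$ from \eqref{proj}. With \eqref{rough} this gives $\sum_k(\nabla\Psi(v)-G'(v),\partial_xw_k)^2\le c/N$. The first assertion and \eqref{GPsi} follow for large $N$.

Next, we have
\[
\LL\Psi(v)=-(P\partial_xG'(v),J(v))+\frac12\sum_k\int G''(v)(P\partial_xw_k)^2 .
\]
By \eqref{proj} and \eqref{rough}, deleting both projections changes this expression by at most
\[
\frac1N\Bigl(\|\partial_x^2G'(v)\|\,\|J(v)\|+\|G''(v)\|_\infty\sum_k\|\partial_xw_k\|\,\|\partial_x^2w_k\|\Bigr)\le\frac cN(1+D(v)).
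\]
Without the projections, the expression equals
\[
\int G''(v)v^nv_xv_{xxx}+\frac12\sum_k\int G''(v)\bigl(\partial_xw_k-\sigma_kF'(v)v_x\bigr)\partial_xw_k .
\]
As $\partial_xw_k-\sigma_kF'(v)v_x=\sigma_k'F(v)$, this proves \eqref{LPsi} for large $N$.
\end{proof}

\end{document}
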